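\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[UMD constants of iterated $L_p(L_q)$ spaces]{A short proof of Qiu's
theorem on the UMD constants of iterated $L_p(L_q)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p\ne q\le\infty$, and let $E_n$ be the space obtained by applying
$X\mapsto\ell_p^{(2)}(\ell_q^{(2)}(X))$ to the scalars $n$ times. Qiu proved
that the UMD constants of $E_n$ grow exponentially, and that for finite $p,q$
so do the analytic UMD constants. We derive both results, with the same bases
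in the lower bounds, from one recursive formula. It gives a martingale whose
final value has norm $1$ almost everywhere, while the sum of its odd-numbered
differences has norm $\lambda^n$ almost everywhere, with $\lambda>1$. The proof
needs neither Stein's inequality nor an auxiliary supermultiplicative constant,
and it covers infinite exponents in the analytic case as well.
\end{abstract}
\maketitle

\section{Introduction}

For a Banach space $X$ over $\K=\R$ or $\C$ and $1<s<\infty$, the
$\mathrm{UMD}_s$ constant $C_s(X)$ is the least $C\le\infty$ such that
\begin{equation}\label{umd}
\Big\|\sum_k\varepsilon_k d_k\Big\|_{L_s(X)}\le C\Big\|\sum_k d_k\Big\|_{L_s(X)}
\end{equation}
for all finite $X$-valued martingale difference sequences $(d_k)$ and all signs
$\varepsilon_k=\pm1$. One calls $X$ a UMD space when this constant is finite, a
condition which does not depend on $s$. See \cite{HNVW} for background.

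Give the unit circle $\T$ its normalised Haar measure. For an integrable
$f:\T^m\to X$, let $\E_kf$ be the result of integrating out all but the first
$k$ variables, and put $\E=\E_0$ and $d_kf=\E_kf-\E_{k-1}f$. When $\K=\C$, we
call $f$ a \emph{Hardy function} if each $d_kf$ has only positive frequencies
in the $k$-th variable, that is, if $(\E_kf)$ is a Hardy martingale. Restricting
\eqref{umd} to the differences of Hardy functions defines the analytic UMD
(AUMD) constant $C_s^a(X)$, for $1\le s<\infty$. The only martingale
inequalities that we quote are scalar, and they serve only for the upper bounds:
$C_s(\K)<\infty$ for $1<s<\infty$ (Burkholder \cite{Burkholder}), and
$C_1^a(\C)<\infty$ (see Garling \cite{Garling}).

Pisier \cite{Pisier} showed that a super-reflexive space can fail UMD, and
Bourgain \cite{Bourgain83} showed that this can happen for a lattice. Qiu
\cite{Qiu} found that the spaces
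\[
E_0=\K,\qquad E_{n+1}=\ell_p^{(2)}(\ell_q^{(2)}(E_n))
\]
already exhibit the phenomenon. Up to a scalar multiple of the norm, $E_n$ is
the $n$-fold iterate $X_n$ of $L_p(L_q)$ over a uniform two-point probability
space. His main theorem
\cite[Theorems 3.10 and 4.6, Proposition 3.11]{Qiu} says that for $p\neq q$
\[
C_s(E_n)\ge c(p,q)^n,\qquad C_s^a(E_n)\ge\kappa(p,q)^n,
\]
and that there are exponential upper bounds. Here $c(p,q),\kappa(p,q)>1$ are
the constants recalled in \S\ref{elementary}, and the second estimate is stated
for finite $p,q$. Qiu introduces a constant $S(X)$, bounds it by $C_s(X)$
through the vector-valued Stein inequality, proves
$S(E(F))\ge S(E)S(F)$ with a lexicographic filtration and Jensen's inequality,
and estimates $S(E_1)$ with a variational lemma. These steps are then repeated
for Hardy martingales. The example is also presented in \cite[Chapter 4]{HNVW}.
Recently van Neerven \cite{vN} used Qiu's lower bound in his study of the Stein
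inequality, and adapted the filtration to a twisted Hilbert space.

In this note we write down the martingale itself. Its recursion is
\[
F(u,z,v)=[\alpha(z)f(u),\ \beta(z)f(v)],
\]
where the bracket lists the two columns of a $2\times2$ matrix. Discarding the
difference that belongs to the middle variable $z$ replaces $\alpha$ by its mean
and leaves $\beta$ alone. All the norms involved are constant functions, so the
gain at each level is an identity. The same induction serves for UMD and AUMD,
and for every $s$.

Several ingredients come from \cite{Qiu}: averaging one column and exchanging
the rows (Lemma 3.8 there), producing geometric means from outer functions
(Lemma 4.5), and using independent copies of the inner variables (Theorem 3.5;
see also Remark 3.7). What we add is the recursion on martingales with a
pointwise invariant, which makes $S(X)$ and its theory unnecessary. We have not
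found this argument in the literature. The proof occupies
\S\S\ref{elementary}--\ref{analytic}. In \S\ref{further} we recover, for
completeness, Qiu's limit lattice and his bounds for $S(E_n)$.

\section{An elementary inequality}\label{elementary}

Throughout, $1\le p,q\le\infty$. For $a,b\in\K^2$, let
\[
N(a,b)=\big\|\big(\|(a_1,b_1)\|_q,\ \|(a_2,b_2)\|_q\big)\big\|_p
\]
be the norm in $E_1$ of the matrix with columns $a$ and $b$. It is a
nondecreasing function of the moduli of the entries. With $a^*=(a_2,a_1)$, we
have $N(a^*,b^*)=N(a,b)$. For $a\in(0,\infty)^2$ put
\[
A(a)=\tfrac12(a_1+a_2)\,(1,1),\qquad G(a)=\sqrt{a_1a_2}\,(1,1),
\]
and define
\[
c(p,q)=\sup\frac{N(A(a),b)}{N(a,b)},\qquad
\kappa(p,q)=\sup\frac{N(G(a),b)}{N(a,b)},
\]
the suprema being over $a\in(0,\infty)^2$ and $b\in[0,\infty)^2$. By
homogeneity we may require $N(a,b)=1$. These are the constants of
\cite[\S2]{Qiu}. There $c(p,q)$ is the norm of the averaging map
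$(a,b)\mapsto(A(a),b)$ on all of $E_1$, but this map is positive, so positive
vectors suffice to compute its norm.

\begin{lem}\label{gain}
We have $c(p,q)\ge\kappa(p,q)\ge1$, and $\kappa(p,q)>1$ if $p\ne q$.
\end{lem}

\begin{proof}
The first inequality follows from $A(a)\ge G(a)$. Let
$\varphi(t)=N((e^t,e^{-t}),(2,0))$. Since $G(e^t,e^{-t})=(1,1)$, we have
$\kappa(p,q)\ge\varphi(0)/\varphi(t)$ for all real $t$. It remains to see that
$0$ is not a minimum of $\varphi$ when $p\ne q$. If $p,q$ are finite, then
\[
\varphi(t)^p=(e^{qt}+2^q)^{p/q}+e^{-pt},\qquad
(\varphi^p)'(0)=p\big((1+2^q)^{p/q-1}-1\big)\ne0.
\]
Near $0$ we have $\varphi(t)^p=2^p+e^{-pt}$ if $q=\infty$, and
$\varphi(t)^q=e^{qt}+2^q$ if $p=\infty$. Both are strictly monotone.
\end{proof}

\section{UMD constants of the iterated spaces}\label{main}

For a function $f$ on $\T^m$, set
\[
Tf=\sum_{k\ \mathrm{odd}}d_kf.
\]
We view the elements of $E_{n+1}$ as $2\times2$ matrices with entries in $E_n$.
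For $a,b\in\K^2$ and $x,y\in E_n$, let $[ax,by]$ be the matrix with columns
$(a_1x,a_2x)$ and $(b_1y,b_2y)$. By the definition of the norm,
\begin{equation}\label{norm}
\big\|[ax,by]\big\|=N(\|x\|a,\|y\|b).
\end{equation}

\begin{prop}\label{doubling}
Let $\lambda>0$, and let $\alpha,\beta:\T\to\K^2$ be measurable functions with
\begin{equation}\label{seed}
N(\alpha(z),\beta(z))=1,\qquad N(\E\alpha,\beta(z))=\lambda\qquad\text{a.e.}
\end{equation}
Then for every $n\ge0$ there are an odd $m$ and a function $f:\T^m\to E_n$ such
that
\[
\E f=0,\qquad\|f\|=1\ \text{ a.e.},\qquad\|Tf\|=\lambda^n\ \text{ a.e.}
\]
If $\K=\C$ and $\alpha\in H_\infty(\T;\C^2)$, then $f$ is a Hardy function.
\end{prop}

\begin{proof}
For $n=0$ take $m=1$, with $f(z)=z$ if $\K=\C$ and
$f(z)=\operatorname{sign}\re z$ if $\K=\R$. Given $f$ at level $n$, define
$F:\T^m\times\T\times\T^m\to E_{n+1}$ by
\[
F(u,z,v)=[\alpha(z)f(u),\ \beta(z)f(v)].
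\]
Because $\E f=0$, the second column has conditional expectation zero until $v$
begins to be revealed. Hence $\E F=0$ and, for $1\le k\le m$,
\begin{equation}\label{differences}
\begin{aligned}
d_kF&=[(\E\alpha)\,d_kf(u),\ 0],\\
d_{m+1}F&=[(\alpha(z)-\E\alpha)f(u),\ 0],\\
d_{m+1+k}F&=[0,\ \beta(z)\,d_kf(v)].
\end{aligned}
\end{equation}
Since $m+1$ is even, $T$ discards the middle line and keeps the odd values of
$k$ in the other two:
\[
TF(u,z,v)=[(\E\alpha)\,Tf(u),\ \beta(z)\,Tf(v)].
\]
Now \eqref{norm} and \eqref{seed} give $\|F\|=1$ and $\|TF\|=\lambda^{n+1}$
almost everywhere. If $f$ is a Hardy function and $\alpha\in H_\infty$, the
three lines of \eqref{differences} have only positive frequencies in $u_k$, $z$
and $v_k$ respectively, so $F$ is a Hardy function.
\end{proof}

\begin{thm}\label{thm-umd}
Let $1\le p,q\le\infty$, $1<s<\infty$ and $n\ge1$. Then
\[
c(p,q)^n\le 2c(p,q)^n-1\le C_s(E_n)\le4^nC_s(\K).
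\]
In particular, if $p\ne q$, then $c_1^n\le C_s(E_n)\le c_2^n$ with
$c_1=c(p,q)>1$ and $c_2=4C_s(\K)$.
\end{thm}

\begin{proof}
Fix $a\in(0,\infty)^2$ and $b\in[0,\infty)^2$ with $N(a,b)=1$. Let
$(\alpha,\beta)$ equal $(a,b)$ on the right half of $\T$ and $(a^*,b^*)$ on the
left half. Then $\E\alpha=A(a)=A(a)^*$, so \eqref{seed} holds with
$\lambda=N(A(a),b)$. The function $f$ of Proposition \ref{doubling} satisfies
\begin{equation}\label{alternating}
\Big\|\sum_k(-1)^{k+1}d_kf\Big\|=\|2Tf-f\|\ge2\lambda^n-1
\quad\text{and}\quad\|f\|=1\quad\text{a.e.}
\end{equation}
Thus $C_s(E_n)\ge2\lambda^n-1$. Take the supremum over $a,b$ and use Lemma
\ref{gain}.

For the upper bound, a vector $x\in E_n$ has $4^n$ scalar coordinates, and
$\max_i|x_i|\le\|x\|\le\sum_i|x_i|$. Apply the scalar case of \eqref{umd} to
each coordinate and add.
\end{proof}

\begin{rem}
The martingale has $2^{n+1}-1$ steps. Exponentially many steps are unavoidable,
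since a sign transform of a martingale with $m$ steps increases the $L_s$ norm
by a factor of at most $2m$. That the dimension alone gives an exponential upper
bound was observed in \cite[Remark 3.12]{Qiu}.
\end{rem}

\section{Analytic UMD constants}\label{analytic}

Here $\K=\C$. Proposition \ref{doubling} does not ask $\beta$ to be analytic,
so only $\alpha$ has to be changed.

\begin{thm}\label{thm-aumd}
Let $1\le p,q\le\infty$, $1\le s<\infty$ and $n\ge1$. Then
\[
\kappa(p,q)^n\le2\kappa(p,q)^n-1\le C_s^a(E_n)\le4^nC_s^a(\C).
\]
In particular, $C_s^a(E_n)$ grows exponentially whenever $p\ne q$.
\end{thm}

\begin{proof}
Take $a$, $b$ and $\beta$ as in the proof of Theorem \ref{thm-umd}. The function
\[
w(z)=\frac12+\frac1{\pi i}\log\frac{1+iz}{1-iz}
\]
maps the unit disc conformally onto the strip $0<\re w<1$, with $w(0)=1/2$. On
the right half of $\T$ we have $\re w=1$, and on the left half $\re w=0$. Hence
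\[
\alpha=\big(a_1^{w}a_2^{1-w},\ a_1^{1-w}a_2^{w}\big)
\]
is bounded and analytic, and $(|\alpha_1|,|\alpha_2|)$ equals $a$ on the right
half of $\T$ and $a^*$ on the left half. Moreover
$\E\alpha=\alpha(0)=G(a)=G(a)^*$, so \eqref{seed} holds with
$\lambda=N(G(a),b)$. Proposition \ref{doubling} now gives a Hardy function
satisfying \eqref{alternating}. Take the supremum over $a,b$ and use Lemma
\ref{gain}. The upper bound follows as before, because the coordinates of a
Hardy function are Hardy functions.
\end{proof}

\section{The limit lattice and further remarks}\label{further}

Embed $X_n$ in $X_{n+1}=L_p(L_q(X_n))$ as the constant functions, and let
$X(p,q)$ be the completion of the union. The following consequence is part of
\cite[Corollary 5.3]{Qiu}.

\begin{cor}
For $1<p\ne q<\infty$, the Banach lattice $X(p,q)$ is super-reflexive and not
UMD. Over $\C$ it is not AUMD.
\end{cor}

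\begin{proof}
It contains every $E_n$ isometrically, so Theorems \ref{thm-umd} and
\ref{thm-aumd} give the negative statements. By Minkowski's inequality, each
$X_n$, and hence $X(p,q)$, is $\min(p,q)$-convex and $\max(p,q)$-concave with
constant $1$. A Banach lattice which is $r$-convex and $t$-concave for some
$1<r\le t<\infty$ has an equivalent uniformly convex norm
\cite[Theorem 1.f.1]{LT}, and is therefore super-reflexive. The complex space
is isomorphic over $\R$ to the square of the real one.
\end{proof}

Qiu's statements also contain his intermediate constants. Although we did not
need them, the same martingale bounds them. Let $S(E_n)$ be the least $C$ such
that
\[
\big\|(\E_{k(i)}\theta_i)_i\big\|_{L_1(E_n)}\le C\|\theta\|_{L_\infty(E_n)}
\]
for every filtration, with conditional expectations $\E_k$, every assignment of
times $k(i)$ to the coordinates $i$ of $E_n$, and every bounded $E_n$-valued
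function $\theta$. Define $S^a(E_n)$ in the same way, using only Hardy functions
and the coordinate filtration. (In \cite{Qiu} the times are numbered
consecutively. One passes to that form by ordering the coordinates and inserting
unused variables and zero terms.)

\begin{prop}
In the ranges of Theorems \ref{thm-umd} and \ref{thm-aumd} respectively,
\[
c(p,q)^n\le S(E_n)\le C_s(E_n),\qquad
\kappa(p,q)^n\le S^a(E_n)\le C_s^a(E_n).
\]
\end{prop}

\begin{proof}
The function $f$ of Proposition \ref{doubling} satisfies
$(Tf)_i=\E_{k(i)}f_i$ for suitable times $k(i)$. Indeed, for $n=0$ the time is
$1$. By \eqref{differences}, a coordinate of $f$ with time $k$ gives coordinates
of $F$ with time $k$ in the first column and time $m+1+k$ in the second. Taking
$\theta=f$ proves the lower bounds.

The upper bounds follow from Bourgain's argument for the Stein inequality
\cite{Bourgain86}, as in \cite{Qiu}. Take independent variables $\zeta_i$,
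uniform on the unimodular scalars and independent of everything else, and reveal
$\zeta_i$ in an extra step just after time $k(i)$. In the martingale generated
by $(\zeta_i\theta_i)_i$, the difference at that step is
$\zeta_i\E_{k(i)}\theta_i$ in coordinate $i$ and zero in the others. This is a
Hardy martingale if $\theta$ is a Hardy function. Keeping only the extra steps
is an average of two sign transforms, and the factors $\zeta_i$ do not affect
norms in $E_n$. So \eqref{umd} gives the required inequality with $L_s$ norms on
both sides, and hence from $L_\infty$ to $L_1$.
\end{proof}

\end{document}
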